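# Sharp encounter times and the stay-or-move boundary on Cayley trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target A and a trap B perform independent simple random walks on a Cayley tree with coordination number $m$, $g$ shells and $|E|$ edges. We prove that their global mean first encounter time is $|E|(g-\gamma_m)+O(g^2)$, where $\gamma_m$ is given by a variational formula. For every $m$ and all large $g$, this determines exactly the shells from which a moving target is found sooner than a fixed one, including a borderline case that simulations left undecided. We also obtain the mean first encounter time from every pair of sites up to $O(|E|)$, and one formula for the survival probability across three time regimes. The derivations start from an exact identity, which shows that on any bipartite graph the motion of a randomly placed target at least halves the mean encounter time.

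*Keywords:* random walks; mean first encounter time; survival probability; Cayley trees

## 1. Introduction

Whether a target should rest or move in the presence of a diffusing trap depends on the underlying structure. On regular lattices the "Pascal principle" favours rest [1], while on combs the answer depends on the initial positions [2].

Peng, Sandev and Kocarev [3] studied this question on the Cayley tree $C_{m,g}$ with $N$ vertices. They compared the mean first encounter time (MFET) for a mobile target with the mean first passage time (MFPT) for a fixed one, and likewise the stationary averages GFET and GFPT. Their simulations indicate that GFET is of order $N\log N$ and that $\mathrm{GFPT}/\mathrm{GFET}$ tends to $2$ from above. They also indicate that the better strategy changes near shell $g/2$. For $m=4$ and shell $(g-2)/2$, the two times are reported only as approximately equal.

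The closest rigorous result that we know is due to Kanade, Mallmann-Trenn and Sauerwald [4]. They proved that the worst-case meeting time of lazy walks on the binary tree is of order $N\log N$, without identifying the constant. General upper bounds by hitting times go back to Aldous [5] and to Coppersmith, Tetali and Winkler [6]. We use the potential function of [6], and the associated martingale from Aldous and Fill [7, Ch. 14], where the exact factor $2$ for symmetric chains is also found. Matrix formulas for encounter times are given in [8, 9]. A speed-up by more than a factor $2$ was observed numerically on spatial networks in [10].

In this paper we determine the leading constant and the next term. Put $d=m-1$, and let $v_k$ be a vertex in shell $k$. All implied constants, and all constants $C$, depend only on $m$. The main result is that, uniformly in $k$,

$$\mathrm{GFET}=|E|(g-\gamma_m)+O(g^2),\qquad \mathrm{GFET}_{i_A=v_k}=\mathrm{GFET}+O(g^2). \tag{1}$$

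The error is thus $O(\log^2N)$. We bound $\gamma_m$ well enough to prove, for $g\ge g_0(m)$,

$$\mathrm{GFET}_{i_A=v_k}<\mathrm{GFPT}_{i_A=v_k}\iff
\begin{cases}k\ge (g-2)/2,& m=3,4,\\ k\ge (g-1)/2,& m\ge5.\end{cases} \tag{2}$$

For sites $x,y$ at even distance $L$, whose lowest common ancestor is $H$ levels above the leaves, we prove

$$\mathrm{MFET}_{(x,y)}=|E|\left[(1-d^{-L})H+O(1)\right]. \tag{3}$$

Section 2 fixes the notation. Section 3 derives the exact identity and Eqs. (1)–(3). Section 4 treats the survival probability, and Section 5 concludes. The appendices construct and bound the constant in Eq. (1).

## 2. The network structure

The root of $C_{m,g}$ has $m\ge3$ children, and every other non-leaf vertex has $d$ children. Hence $|E|=N-1=m(d^g-1)/(d-1)$. The *height* of $v_k$ is $h(v_k)=g-k$. If $N_j$ is the number of vertices of height $j$, then $N_j\le N_0d^{-j}$. The *level* of a pair $(x,y)$ is the height of its lowest common ancestor,

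$$H=\tfrac12\left(L+h(x)+h(y)\right).$$

Below a non-root vertex of height $n$ hangs the complete $d$-ary tree $\mathcal T_n$, which has $e_n=d+\dots+d^n$ edges.

On $C_{m,g}$ or $\mathcal T_n$, the height $h_t$ of a walker is a birth-and-death chain. It goes up with probability $1/m$, goes down with probability $d/m$, and is reflected at both ends. Let $q_t(a,b)$ be its transition probabilities and $\sigma$ its hitting time of $0$. We use three elementary facts.

**(F1)** By reversibility, $q_t(a,b)\le C\min(1,d^{a-b})$.

**(F2)** Until time $\sigma$, both $d^{h_t}$ and $\rho^{-t}d^{h_t/2}$ are supermartingales, where $\rho=2\sqrt d/m<1$. So the chain started at $a$ reaches $b\ge a$ before $\sigma$ with probability at most $d^{a-b}$. Consequently each height is visited $O(1)$ times on average before $\sigma$. Also $\mathbb E_a[d^{h_t/2};\sigma>t]\le\rho^td^{a/2}$.

**(F3)** The mean passage time from a vertex of height $j$ to its parent is $2e_j+1$. So height $r$ is reached from below in mean time $O(d^r)$.

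For standard facts on hitting times and electrical networks we refer to [7, 11].

## 3. MFET and MFPT on Cayley trees

### 3.1 Definitions and an exact identity

In this subsection $G$ is any finite connected bipartite graph, with transition matrix $P$ and stationary law $\pi(x)=\deg(x)/2|E|$. The walkers $X_t$ (target) and $Y_t$ (trap) step simultaneously. They can meet only if they start in the same class of the bipartition, so all pairs below are of this kind.

Let $T=\min\{t\ge0:X_t=Y_t\}$, let $Z=X_T$ be the meeting site, and put $M(x,y)=\mathrm{MFET}_{(x,y)}=\mathbb E_{x,y}T$. Let $\tau(x,y)$ be the mean passage time from $x$ to $y$, with $\tau(y,y)=0$. Define

$$f(x)=\mathrm{GFPT}_{i_A=x}=\sum_y\pi(y)\tau(y,x),\qquad W(x)=\mathrm{GFET}_{i_A=x}=\sum_{y\text{ in the class of }x}2\pi(y)M(x,y).$$

Then $\mathrm{GFPT}=\pi(f)$ and $\mathrm{GFET}=\pi(W)$, where $\pi(\cdot)$ denotes the stationary mean.

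The pair $(X_t,Y_t)$ is a simple random walk on a connected graph $\Gamma$, which has one edge for each ordered pair of edges of $G$. Its transition matrix is $\mathbf P=P\otimes P$ and its stationary law is $\nu(x,y)=2\pi(x)\pi(y)$. Write $\Delta$ for the diagonal, and $\mathcal E(F)$ for the sum of the squared increments of $F$ over the edges of $\Gamma$. For a function $\varphi$ on $G$, put

$$D(\varphi)=\min\{\mathcal E(F):F(z,z)=\varphi(z)\text{ for all }z\}.$$

The minimizer is the harmonic extension $F(x,y)=\mathbb E_{x,y}\varphi(Z)$.

The function $\Phi(x,y)=\tau(x,y)-f(y)$ is symmetric [6, 7]. Averaging over one step of $x$ changes it by $-1+\mathbf 1_{x=y}/\pi(y)$. After that step the two arguments lie in opposite classes, so a step of $y$ changes it by exactly $-1$. Therefore

$$(I-\mathbf P)\Phi=2-\mathbf 1_\Delta/\pi .$$

Let $U(x,y)=\mathbb E_{x,y}f(Z)$. The function $(\Phi+U)/2$ vanishes on $\Delta$, and off $\Delta$ it solves the equation $(I-\mathbf P)M=1$. Hence

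$$2M=\Phi+U. \tag{4}$$

We now average Eq. (4) over $\nu$. Fix $y$, and let $a$ and $b$ be the stationary means of $\Phi(\cdot,y)$ on the class of $y$ and on the other class. Then $a+b=0$, and the one-step relation gives $b=a+1$. Thus $\nu(\Phi)=-1/2$.

Since $M$ vanishes on $\Delta$ and $(I-\mathbf P)U$ vanishes off $\Delta$, reversibility and Eq. (4) give

$$0=\langle U,(I-\mathbf P)M\rangle_\nu=\nu(U)-\pi(f)+\tfrac12\langle U,(I-\mathbf P)U\rangle_\nu .$$

The last inner product equals $D(f)/2|E|^2$. We obtain the identity

$$\mathrm{GFPT}-2\,\mathrm{GFET}=\frac12+\frac{D(f)}{4|E|^2}. \tag{5}$$

In particular, the inequality $\mathrm{GFPT}>2\,\mathrm{GFET}$, seen in [3] for Cayley trees, holds on every connected bipartite graph. The difference equals $1/2$ exactly when $f$ is constant.

### 3.2 Walkers starting from two fixed sites

We return to $C_{m,g}$. Let $x$ have height $j$ and parent $p$. The commute time between sites at distance $L$ is $2|E|L$. So the symmetry of $\Phi$ and (F3) give

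$$f(x)-f(p)=\tau(p,x)-\tau(x,p)=2|E|-2(2e_j+1).$$

It follows that

$$f=\text{const}-2|E|\psi,\qquad \psi=h-\delta,\qquad \delta(x)=\frac1{|E|}\sum_{j<h(x)}(2e_j+1). \tag{6}$$

Since $e_j+1\le d^{j+1-g}|E|/m$, we have $0\le\delta\le2d^{h-g}$ and $\psi\ge0$. Also $\Phi(x,y)=|E|L-\frac12(f(x)+f(y))$. Equation (4) becomes

$$\frac{M(x,y)}{|E|}=V(x,y)-\mathbb E_{x,y}\psi(Z),\qquad V=H-\frac{\delta(x)+\delta(y)}2 . \tag{7}$$

Thus $M\le g|E|$. Moreover $V\ge0$, $H-2\le V\le H$, and $V(X_t,Y_t)$ is a supermartingale until $T$. To prove Eq. (3) it remains to show

$$\mathbb E_{x,y}h(Z)=d^{-L}H+O(1). \tag{8}$$

*One walker starts at a leaf.* Let $x$ be a leaf and $y\ne x$. Let $\mathcal O$ be the orbit of $(x,y)$ under the automorphisms of the tree, and let $\mathcal C$ be the effective conductance between $\mathcal O$ and $\Delta$ in $\Gamma$. By symmetry, the excursions from $\mathcal O$ are independent trials as far as the meeting height is concerned. Reversing the successful excursion gives

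$$\mathbb P_{x,y}(h(Z)=j)=\frac1{\mathcal C}\sum_{h(z)=j}\deg(z)^2\,\mathbb P_{z,z}(\text{hit }\mathcal O\text{ before returning to }\Delta).$$

One step after $(z,z)$ we have $V\le j+1$, while $V\ge H-2$ on $\mathcal O$. By optional stopping, each probability on the right is at most $3(j+1)/H$. This bound is trivial for $H\le3$.

To bound $\mathcal C$, let the first walker oscillate on the leaf edge at $x$ while the second follows the geodesic towards $x$. This is a path in $\Gamma$ from $\mathcal O$ to $\Delta$ with $L-1\le2H$ edges. These edges lie in distinct orbits, each of size at least $N_0$. The unit voltage between $\mathcal O$ and $\Delta$ is invariant under automorphisms, so the Cauchy–Schwarz inequality gives $\mathcal C\ge N_0/2H$. Therefore

$$\mathbb P_{x,y}(h(Z)=j)\le6m^2(j+1)d^{-j},\qquad\text{and so}\qquad\mathbb E_{x,y}h(Z)=O(1). \tag{9}$$

*General starting sites.* Let $\sigma'$ be the first time at which either walker is at a leaf. Couple the walkers up to $\sigma'$ with two walkers on the Bethe lattice, whose meeting time we call $T'$.

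On the Bethe lattice the distance between the walkers is a biased walk, observed at every second step, with upward probability $d/m$. Thus $\mathbb P(T'<\infty)=d^{-L}$. Conditioning on $T'<\infty$ reverses the bias, so

$$\mathbb E[L+T';T'<\infty]=O(Ld^{-L})=O(1).$$

If $T'\le\sigma'$, then $T=T'$ and $|h(Z)-H|\le L+T'$. If $\sigma'<T'<\infty$, then $H\le L+T'$. Hence

$$\left|\mathbb E[h(Z);T\le\sigma']-d^{-L}H\right|\le\mathbb E[L+T';T'<\infty]=O(1).$$

By Eq. (9) and the strong Markov property, $\mathbb E[h(Z);T>\sigma']=O(1)$. This proves Eq. (8), and with it Eq. (3).

In particular, the worst-case MFET is $N\log_dN+O(N)$. For a fixed target at $x$ we have $\tau(y,x)=\Phi(x,y)+f(x)=2|E|(H-h(x))+O(|E|)$. So for every pair of sites the effect of the target's motion is

$$M(x,y)-\tau(y,x)=|E|\left[2h(x)-(1+d^{-L})H+O(1)\right].$$

### 3.3 Walkers starting from one site

Let both walkers start at $v_k$ with $k<g$, and count only encounters at positive times. With probability $d/m$ the first step separates them. They then have $L=2$ and $H\in\{g-k,g-k+1\}$. Equation (3) gives

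$$\mathrm{MFET}_{i_A=i_B=v_k}=|E|\left[\frac{m-2}{m-1}(g-k)+O(1)\right]. \tag{10}$$

This proves the scaling $(g-k)N$ proposed in [3] and supplies its constant. The corresponding MFPT is the mean return time $2|E|/m$. So motion delays the reunion from all shells except a bounded number of outer ones.

### 3.4 Both walkers starting randomly

Put $c=d/(d^2-1)$. The subtree below a non-root vertex of height $j$, including that vertex, has stationary mass $(2e_j+1)/2|E|$. So (F3) gives

$$f(v_0)=\frac1{2|E|}\sum_{j<g}N_j(2e_j+1)^2=2c|E|+O(g).$$

With Eq. (6) we recover the known expansion (see [3])

$$f(v_k)=2|E|\left(k-c+2cd^{-k}\right)+O(g). \tag{11}$$

The stationary mean height is $\pi(h)=\frac12+\frac1{d-1}+O(g/|E|)$. Hence

$$\mathrm{GFPT}=2|E|\left(g-\frac12-\frac1{d-1}-c\right)+O(g). \tag{12}$$

By Eqs. (5) and (6), $2\,\mathrm{GFET}=\mathrm{GFPT}-\frac12-D(\psi)$. To replace $\psi$ by $h$, let $u$ be the harmonic extension of $h$ and put $s(z)=(I-\mathbf P)u(z,z)$, so that $|s|\le g$. Summation by parts gives

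$$D(\psi)=D(h)-2\sum_z\deg(z)^2s(z)\delta(z)+D(\delta).$$

Here $\sum_z\delta(z)=O(g)$. Extending $\delta$ by zero off $\Delta$ shows that $D(\delta)\le C\sum_z\delta(z)^2=O(1)$. So $D(\psi)=D(h)+O(g^2)$.

Appendix A proves that there is a constant $\beta_m$ with

$$D(h)=|E|(1+2\beta_m)+O(g^2). \tag{13}$$

Combining these estimates gives the first half of Eq. (1), with

$$\gamma_m=\frac{d(d+2)}{d^2-1}+\beta_m. \tag{14}$$

It also gives the rate at which the ratio approaches its limit:

$$\frac{\mathrm{GFPT}}{\mathrm{GFET}}=2+\frac{1+2\beta_m}{g-\gamma_m}+O\!\left(\frac gN\right),\qquad g\to\infty .$$

### 3.5 Only the trap starting randomly

The function $(I-\mathbf P)M$ equals $1$ off $\Delta$ and lies in $[-g|E|,0]$ on $\Delta$. Averaging over the position of the trap gives $|W-PW|\le1+mg$.

The function $W$ is constant on the leaves, and by (F2) the leaves are reached in mean time $O(g)$. By optional stopping, $W$ differs from its value on the leaves by $O(g^2)$. Since $\mathrm{GFET}=\pi(W)$, this proves the second half of Eq. (1).

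Subtracting Eq. (1) from Eq. (11), we find

$$\mathrm{GFPT}_{i_A=v_k}-\mathrm{GFET}_{i_A=v_k}=|E|\left(2k-g+\theta_m+4cd^{-k}\right)+O(g^2),\qquad\theta_m=\frac{d^2}{d^2-1}+\beta_m. \tag{15}$$

Appendix B proves the bounds in Table 1, which show that $\theta_m$ is never an integer. For large $g$, the right side of Eq. (15) is negative when $k\le g/4$. When $k>g/4$ the term $d^{-k}$ is negligible, and the sign is that of $2k-g+\theta_m$. This proves Eq. (2).

| $m$ | bounds on $\beta_m$ | bounds on $\theta_m$ | motion speeds up the encounter iff |
|---|---|---|---|
| $3$ | $2/3<\beta_3<5/3$ | $2<\theta_3<3$ | $k\ge(g-2)/2$ |
| $4$ | $7/8<\beta_4\le5/4$ | $2<\theta_4<3$ | $k\ge(g-2)/2$ |
| $\ge5$ | $0<\beta_m<0.89$ | $1<\theta_m<2$ | $k\ge(g-1)/2$ |

*Table 1. The stay-or-move boundary for large $g$.*

In particular, the borderline case $m=4$, $k=(g-2)/2$ is not a tie. There the moving target is found sooner, by a time of order $N$.

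## 4. Survival probability

Let $x\ne y$ have distance $L$ and level $H$. Put $S(t)=\mathbb P_{x,y}(T>t)$ and

$$\Lambda_t=\max\{H,\min(g,\log_dt)\}.$$

We show that there is an integer $C_0=C_0(m)$ such that, for all $t\ge C_0H$,

$$S(t)=(1-d^{-L})\,\frac H{\Lambda_t}\,\exp\!\left(-\frac t{g|E|}\right)+O\!\left(\frac1{\Lambda_t}\right). \tag{16}$$

Let the walkers continue after they meet, and let $H_t$ and $L_t$ be their level and distance at time $t$. Write $\Lambda=\Lambda_t$. The first step is to show $\mathbb E|H_t-\Lambda|=O(1)$.

*Upper tail.* Let $\Lambda<n\le g$, so that $t\le d^\Lambda$. The event $H_t\ge n$ requires that a walker has visited height $n$. Apply (F2) before that walker first reaches a leaf and (F1) afterwards. This gives

$$\mathbb P(H_t\ge n)\le2d^{H-n}+Ctd^{-n}\le Cd^{\Lambda-n}.$$

*Lower tail.* Let $n<\Lambda$. Summing over the subtrees $\mathcal S$ rooted at height $n$,

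$$\mathbb P(H_t\le n)=\sum_{\mathcal S}\mathbb P(X_t\in\mathcal S)\,\mathbb P(Y_t\in\mathcal S).$$

A walker started at height $r>n$ lies in $\mathcal S$ at a given time with probability at most $d^{n-r}$. Indeed, $\mathcal S$ has at least $d^{r-n}$ images under the automorphisms that fix the starting site.

If $\Lambda=H$, then for each $\mathcal S$ at least one walker must visit height $H$ in order to enter it. The sum is then at most $2d^{n-H}$.

If $\Lambda>H$, then $t\ge d^\Lambda$. Take $r=\lceil(n+\Lambda)/2\rceil$. By (F3) and Markov's inequality, $\mathbb P(X_t\in\mathcal S)\le d^{n-r}+Cd^r/t$. In both cases the sum is at most $Cd^{(n-\Lambda)/2}$, which completes the first step.

Next, (F1) and (F2) show that $\mathbb Eh(X_t)$ and $\mathbb Eh(Y_t)$ are $O(1)$ for $t\ge C_0H$, if $C_0$ is large enough. Since $2H_td^{-L_t}\le1+h(X_t)+h(Y_t)$, Eq. (3) yields

$$\mathbb E\left|\frac{M(X_t,Y_t)}{|E|}-\Lambda_t\right|=O(1).$$

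By the Markov property,

$$J(t):=\sum_{i\ge t}S(i)=\mathbb E[M(X_t,Y_t);T>t]=|E|\left(\Lambda_tS(t)+O(1)\right). \tag{17}$$

Put $t_0=\max(d^g,C_0g)=O(|E|)$. For $t\le t_0$ we have $J(t)=M(x,y)+O(|E|)$, and the exponential in Eq. (16) is $1+O(1/g)$. So Eq. (16) follows from Eqs. (3) and (17).

For $t\ge t_0$ we have $\Lambda_t=g$. Equation (17) turns the relation $J(t+1)=J(t)-S(t)$ into

$$J(t+1)=\left(1-\frac1{g|E|}\right)J(t)+O(1/g).$$

Iterating gives $J(t)=e^{-t/(g|E|)}M(x,y)+O(|E|)$. Inserting this into Eq. (17) completes the proof of Eq. (16).

For large $H$, Eq. (16) describes three regimes:

- Until time $d^H$, the survival probability stays at the Bethe lattice value $1-d^{-L}$.
- From then until time $N$, it decays like $1/\log t$.
- After that it decays exponentially, on the time scale $N\log_dN$.

## 5. Conclusion

We have determined the global encounter time on Cayley trees up to $O(\log^2N)$, the encounter time from arbitrary sites up to $O(N)$, and the survival probability of a mobile target. For a randomly placed trap, the stay-or-move boundary is now known exactly for every coordination number on all sufficiently large trees. Equation (5) explains why the average gain from moving exceeds a factor $2$: the excess measures how much the mean passage time varies with the position of the target.

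Some points remain open. We have no closed form for $\gamma_m$, although Appendix A gives geometrically convergent approximations and Appendix B shows that $\gamma_m\to4/3$ as $m\to\infty$. We have not made $g_0(m)$ explicit. Finally, Eq. (10) does not decide the same-site comparison in the last few shells, for which [3] gives numerical evidence.

## Appendix A. Convergence of the energy

Let $D_n$ be the value of $D(h)$ on $\mathcal T_n$, $n\ge1$. Let $u$ be the minimizer and $o$ the root. Then $0\le u\le n$, and $s(z)=(I-\mathbf P)u(z,z)$ satisfies $|s|\le n$. We first find $\lambda\in[0,n]$ such that

$$\sum_y\left(u(o,y)-\lambda\right)^2=O(n^2). \tag{A.1}$$

Start the walkers at $(o,y)$, with $h(y)=a$. By (F2) there is $t_1=O(n)$ with $\mathbb P_n(\sigma>t_1)\le d^{-n}$. Given that its height is $b$, $X_t$ is uniform on $d^{n-b}$ vertices. Therefore

$$u(o,y)=\mathbb E\,u(X_{t_1},Y_{t_1})+\sum_{t<t_1}\sum_bq_t(n,b)\,q_t(a,b)\,d^{b-n}s_b,$$

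where $s_b$ is the value of $s$ at height $b$.

By the same uniformity, the first term depends on $y$ only through the law $q_{t_1}(a,\cdot)$. Let $\lambda$ be its value for $y=o$. Height chains started from $a$ and $n$ have equal parity, so they can be coupled to coalesce by the time the upper one reaches $0$. Hence the first term is $\lambda+O(nd^{-n})$.

For the second term, (F1) and (F2) give

$$q_t(a,b)\,d^{b-n}\le Cd^{\min(a,b)-n},\qquad\sum_{t<t_1}q_t(n,b)\le C(1+nd^{-b}).$$

Summing over $b$, we get

$$|u(o,y)-\lambda|\le Cn(n-a+1)d^{a-n}+Cn^3d^{-n}.$$

There are $d^{n-a}$ vertices of height $a$, so Eq. (A.1) follows.

Now join $p\in\{d,m\}$ copies of $\mathcal T_n$ to a new root, and let $D'$ be the value of $D(h)$ on the resulting tree. Discarding edges shows that $D'\ge pD_n$.

For an upper bound, change $u$ to $\lambda$ on all pairs $(o,y)$ and $(y,o)$ with $y\ne o$. The change vanishes on $\Delta$, so it is $\mathcal E$-orthogonal to $u$. By Eq. (A.1) it raises the energy by $O(n^2)$. Use this modified function inside each copy, the value $n+1$ at the new diagonal point, and the value $\lambda$ on all remaining pairs. Only $O(1)$ further edges then carry a nonzero increment, and each increment is at most $n+1$. Thus

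$$0\le D'-pD_n\le Cn^2. \tag{A.2}$$

Taking $p=d$ shows that $D_n/d^n$ increases to a finite limit, with error $O(n^2d^{-n})$. Define $\beta_m$ by

$$1+2\beta_m=\lim_{n\to\infty}D_n/e_n. \tag{A.3}$$

Taking $p=m$ and $n=g-1$ in Eq. (A.2) then gives Eq. (13).

## Appendix B. Bounds on $\beta_m$

### B.1 The reduced network

The minimizer on $\mathcal T_n$ depends only on the two heights $a\ge b$ and the level $H$. Denote such a class of pairs by $(a,b;H)$, and write $[H]=(H,H;H)$ for the diagonal classes.

Pairs of equal edges contribute exactly $e_n$ to $D_n$. Count the unordered pairs of distinct edges, each with weight $(d-1)d^{-n-1}$. This produces a network on the classes whose resistances do not depend on $n$. It has two kinds of edges.

**(I)** One tree edge joins heights $H-1$ and $H$. The other lies below it and joins heights $j$ and $j+1$, where $0\le j\le H-2$. There are $d^{n-j}$ such pairs. They connect $(H,b;H)$ to $(H-1,b';H-1)$, where $\{b,b'\}=\{j,j+1\}$ and $b\equiv H \pmod 2$. The resistance is $d^{j+1}/(d-1)$.

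**(II)** The tree edges lie in different branches below a vertex of height $H$, and their lower ends have heights $j\le i<H$. There are $(d-1)d^{n+H-i-j-1}$ such pairs, or half as many if $i=j$. They connect the two equal-parity pairs in $\{i,i+1\}\times\{j,j+1\}$, both at level $H$. The resistance is $d^{i+j+2-H}/(d-1)^2$, doubled if $i=j$.

By Eq. (A.3), $\beta_m$ is the limit of the minimal energy of this network on levels $\le n$, with each $[H]$ held at potential $H$. So any trial potential gives an upper bound.

For a lower bound, take a flow that injects current $I_H$ at $[H]$ and is conserved elsewhere. Summation by parts and the Cauchy–Schwarz inequality give

$$\beta_m\ge\frac{\left(\sum_HH\,I_H\right)^2}{\sum_{\rm edges}\text{resistance}\times\text{current}^2}. \tag{B.1}$$

For a flow made of infinitely many paths, apply this to the paths within levels $\le n$ and let $n\to\infty$.

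### B.2 Upper bounds

Give all off-diagonal classes of level $H$ the potential $\phi_H$, with $\phi_1=1$. The energy is

$$\sum_{H\ge2}\left[(1-d^{1-H})(\phi_{H+1}-\phi_H)^2+\frac{(d-1)^2}{2d^H}(H-\phi_H)^2+\frac{d-1}{d^{H-1}}(H-1-\phi_H)^2\right]. \tag{B.2}$$

Taking $\phi_H$ constant for $H\ge2$ and optimizing the constant gives

$$\beta_m\le\frac{d+1}{2(d-1)^2}+\frac{d(d+1)}{(3d-1)(d-1)}. \tag{B.3}$$

The right side decreases in $d$. It equals $5/4$ for $d=3$, and $\frac5{18}+\frac{20}{33}<0.89$ for $d=4$.

For $d=2$, take $\phi_H=3.7-2(2/3)^{H-2}$ for $H\ge2$. The three series in Eq. (B.2) sum to $\frac{18}{35}$, $\frac{1023}{2800}$ and $\frac{603}{700}$.

We improve this potential $F$ on the classes $(H-1,H-1;H)$ with $H\ge2$ and $(H,H-2;H)$ with $H\ge4$. On the former, $\mathbf PF-F=(H-\phi_H)/9>0$. On the latter,

$$9(\mathbf PF-F)=(H-1-\phi_H)+3(\phi_{H+1}-\phi_H)-2(\phi_H-\phi_{H-1})=H-1-\phi_H>0.$$

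Replace $F$ by $\mathbf PF$ on all these classes. The changes have a common sign, so the energy falls by at least the sum of (total conductance at the class) $\times$ (change)$^2$. Each total conductance is nine times that of the edge to the diagonal. So the fall is at least one ninth of the corresponding terms of Eq. (B.2).

The terms $H=2,3$ of the third series, which are not improved, sum to less than $0.279$. Hence

$$\beta_3\le\frac{18}{35}+\frac89\left(\frac{1023}{2800}+\frac{603}{700}\right)+\frac{0.279}9<1.64<\frac53 .$$

### B.3 Lower bounds

The path $[2]\to(1,1;2)\to(2,0;2)\to[1]$ has resistance $3d^2/(d-1)^2$. So $\beta_m\ge(d-1)^2/(3d^2)$. Together with Eq. (B.3), this gives $\beta_m\to1/3$ and $\gamma_m\to4/3$ as $m\to\infty$.

For $m=3,4$ we need better flows. Put $w_H=(H,H\bmod2;H)$, so that $w_1=[1]$. Consecutive classes $w_H$ are joined by edges of resistance $d/(d-1)$, which form the *spine*. For $H\ge4$ define the paths

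$$\begin{aligned}
\mathsf a_H&:\ [H]\to(H-1,H-1;H)\to\dots\to(2,2;H)\to(3,1;H),\\
\mathsf b_H&:\ [H-1]\to(H,H-2;H)\to(H-1,H-3;H)\to\dots\to(3,1;H),\\
\mathsf c_H&:\ (3,1;H)\to(4,0;H)\to(5,1;H)\to\dots\to w_H .
\end{aligned}$$

These paths share no edges with each other or with the spine. By (I) and (II), their resistances are

$$r(\mathsf a_H)=\frac{d^{5-H}+2\sum_{i=2}^{H-1}d^{2i+2-H}}{(d-1)^2},\quad
r(\mathsf b_H)=\frac{d^{H-1}}{d-1}+\frac{\sum_{j=1}^{H-3}d^{2j+4-H}}{(d-1)^2},\quad
r(\mathsf c_H)=\frac{\sum_{i=3}^{H-1}d^{i+2-H}}{(d-1)^2}.$$

*The case $m=3$.* For $H=4,\dots,8$, send currents $3,3,3,2,1$ along $\mathsf b_H$, then along $\mathsf c_H$, then down the spine to $[1]$. The resistances $r(\mathsf b_H)+r(\mathsf c_H)$ are at most $14,29,57,111,218$. These paths dissipate at most $1562$, and the spine dissipates $2(1+9+36+81+3\cdot144)=1118$. Since $\sum HI_H=43$, Eq. (B.1) gives

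$$\beta_3\ge43^2/2680>2/3 .$$

*The case $m=4$.* For $H=5+\ell$ with $\ell\ge0$, put $i_\ell=\frac2{75}(\ell+2)3^{-\ell}$. Send $i_\ell/3$ along $\mathsf a_H$ and $2i_\ell/3$ along $\mathsf b_H$. Send their sum along $\mathsf c_H$ and down the spine to $w_4$. The current from $w_{5+\ell}$ to $w_{4+\ell}$ is then $(2\ell+5)3^{-\ell}/50$, and a total of $0.1$ arrives at $w_4$.

We have $r(\mathsf a_H)\le136.75\cdot3^\ell$, $r(\mathsf b_H)\le48.1\cdot3^\ell$ and $r(\mathsf c_H)\le9/8$. So this part of the flow dissipates at most

$$\sum_{\ell\ge0}\left[36.6\cdot3^\ell\, i_\ell^2+\frac98\,i_\ell^2+\frac32\,\frac{(2\ell+5)^2}{2500\cdot9^\ell}\right]<0.27328+0.00420+0.01899<0.2965 .$$

Its contribution to $\sum HI_H$ is $\sum_\ell(\ell+\frac{13}3)\,i_\ell=\frac{77}{150}$. Table 2 completes the flow, using edges not used so far.

| path | resistance | current |
|---|---|---|
| $\mathsf a_4$ followed by $\mathsf c_4$ | 46.5 | 0.04 |
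| $w_4\to w_3$ | 1.5 | 0.14 |
| $[3]\to(2,2;3)\to w_3$ and $[3]\to(4,2;4)\to w_3$, in parallel (15.75 and 18) | 8.4 | 0.125 |
| $[2]\to w_3$ | 4.5 | 0.01 |
| $w_3\to w_2$ | 1.5 | 0.275 |
| $[2]\to(1,1;2)\to w_2$ | 5.25 | 0.085 |
| $w_2\to[1]$ | 1.5 | 0.36 |

*Table 2. The flow on levels at most 4, for $m=4$.*

The paths in Table 2 dissipate less than $0.5813$. Their contribution to $\sum HI_H$ is $4(0.04)+3(0.125)+2(0.095)-0.36=0.365$. In total, $\sum HI_H>0.8783$ and the dissipation is less than $0.8778$. Equation (B.1) gives

$$\beta_4>0.8783>7/8 .$$

This completes the proof of the bounds in Table 1.
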